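# The algebra generated by the somewhere-to-below shuffles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal T$ be the subalgebra of the symmetric group algebra $\mathbf k[S_n]$ generated by the somewhere-to-below shuffles of Grinberg and Lafrenière. We determine $\mathcal T$ in characteristic $0$. It has an explicit basis, indexed by the permutations whose descents satisfy a simple inequality with those of their inverses. This settles Grinberg's question about its dimension. We also characterize $\mathcal T$ by ideals of the free algebra, and find its Cartan matrix, its quiver and the nilpotency index of its radical. The basis, the Cartan matrix and the quiver are obtained for all semisimple Hecke algebras of type A with nonzero parameter.

## 1. Introduction

The *somewhere-to-below shuffles* are the elements
$$t_\ell=\sum_{j=\ell}^{n}\operatorname{cyc}_{\ell,\ell+1,\ldots,j}\in\mathbf k[S_n]\qquad(1\le \ell\le n).$$
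Grinberg and Lafrenière [GL24a] showed that they are simultaneously triangularizable, with joint eigenvalues indexed by the lacunar subsets of $[n-1]$. Grinberg then bounded the nilpotency orders of their commutators [Gr23] and found their eigenvalues on each Specht module [Gr25].

The eigenvalues describe the algebra $\mathcal T=\mathbf k[t_1,\ldots,t_n]$ modulo its radical. The algebra itself has remained unknown. The question of its dimension is raised in [Gr23, §1], where the values
$$1,\ 2,\ 4,\ 9,\ 23,\ 66,\ 212,\ 761\qquad(n=1,\ldots,8)$$
are computed for $\mathbf k=\mathbb Q$. As far as we know, no general formula has been proposed. The goal of this paper is to describe $\mathcal T$ for all $n$. In this introduction, $\mathbf k$ is a field of characteristic $0$.

It is convenient to number the positions of the deck from the bottom. Thus we conjugate by the longest permutation, which turns $t_{n+1-k}$ into
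$$b_k:=\sum_{j=1}^{k}s_{k-1}s_{k-2}\cdots s_j ,$$
where $s_i$ swaps $i$ with $i+1$. From now on, $\mathcal T$ means $\mathbf k[b_1,\ldots,b_n]$.

For $w\in S_n$ and $i\in[n]$, let $\operatorname{lev}_w(i)$ be the largest number of disjoint pairs $\{j,j+1\}\subseteq[i-1]$ with $w(j)>w(j+1)$. We call $w$ *admissible* if
$$\operatorname{lev}_w(i)\le \operatorname{lev}_{w^{-1}}(w(i))\qquad\text{for all }i\in[n].$$

**Theorem 1.1** (part of Theorem 3.1). *There is an explicit basis $(g_w)_{w\in S_n}$ of $\mathbf k[S_n]$ such that the $g_w$ with $w$ admissible form a basis of $\mathcal T$. In particular, $\dim\mathcal T$ is the number $D_n$ of admissible permutations in $S_n$.*

Section 5 gives a recursion for $D_n$ and shows that $D_n=n!\,e^{-\Theta(n)}$. So $\mathcal T$ has factorial size, although its semisimple quotient only has Fibonacci dimension.

We can also describe $\mathcal T$ without generators. Identify $\mathbf k[S_n]$ with the multilinear part of the free algebra $\mathcal F=\mathbf k\langle x_1,\ldots,x_n\rangle$ via $w\mapsto x_{w(1)}\cdots x_{w(n)}$. Let $\mathcal I$ be the ideal of $\mathcal F$ generated by all commutators, and let $f\mapsto f^*$ be the linear map that inverts each permutation.

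**Theorem 1.2.** *An element $f\in\mathbf k[S_n]$ lies in $\mathcal T$ if and only if right multiplication by $f^*$ preserves $\mathbf k[S_n]\cap\mathcal I^jx_v\mathcal F$ for all $j\ge0$ and $v\in[n]$.*

Our third result concerns the radical.

**Theorem 1.3** (part of Theorem 4.1). *The quiver of $\mathcal T$ has no cycles and no multiple arrows, and its arrows are given by an explicit rule on lacunar sets. For $n\ge3$, the smallest $M$ such that every product of $M$ commutators of elements of $\mathcal T$ vanishes is $\lfloor (n-2)^2/4\rfloor+2$.*

We work in the Hecke algebra throughout, a deformation proposed in [GL24b] and [Gr25]. The proof rests on a complete system of orthogonal idempotents $e_P\in\mathcal T$, built from symmetrizers. We show that $e_P\mathcal Te_R$ consists of all elements of $e_P\mathbf k[S_n]e_R$ whose support satisfies a triangularity condition. To make the induction work, we prove a stronger statement about products of shifted copies of $\mathcal T$.

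Several ingredients have precedents. The modules $\mathbf k[S_n]e_P$ are the induced modules of [Gr25, Theorem 1.2]. The way we cut permutations into blocks is a mirror image of Gessel's hook factorization [Ge91]. The triangularity condition resembles the definition of Green's Borel subalgebras of the Schur algebra [Gre90]. Theorem 1.2 is an analogue of the Garsia–Reutenauer characterization of the descent algebra [GR89].

## 2. Definitions and notations

### 2.1. Basics

We write $[n]=\{1,\ldots,n\}$ and $(c,p]=\{c+1,\ldots,p\}$. Permutations are multiplied by the rule $(uv)(i)=u(v(i))$. We let $\ell(w)$ denote the length of $w$, and $\le$ the Bruhat order. The subgroup $S_{c,p}\subseteq S_n$ consists of the permutations that fix everything outside $(c,p]$. A product of vector subspaces of an algebra means the span of the products.

Let $\mathbf k$ be a field and $q\in\mathbf k$. Set $[m]_q=1+q+\cdots+q^{m-1}$. **We assume that $q\ne0$ and that $[m]_q\neq0$ for all $m\in[n]$.** This covers $q=1$ in characteristic $0$ or characteristic $>n$.

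The *Hecke algebra* $\mathcal H$ is generated by $T_1,\ldots,T_{n-1}$, subject to the braid relations and $T_i^2=(q-1)T_i+q$. It has the standard basis $(T_w)_{w\in S_n}$, and it equals $\mathbf k[S_n]$ when $q=1$. Let $\mathcal H_{c,p}$ be the span of the $T_w$ with $w\in S_{c,p}$. Note that $\mathcal H_{c,p}$ commutes with $\mathcal H_{p,n}$. We use the following standard facts (see [BB05, Chapter 2] and [GP00]).

- **(H1)** We have $T_uT_v=T_{uv}$ if $\ell(uv)=\ell(u)+\ell(v)$. In general, $T_uT_v$ is a linear combination of the $T_{uv'}$ with $v'\le v$.
- **(H2)** We have $u\le w$ if and only if $|u([r])\cap[p]|\ge|w([r])\cap[p]|$ for all $p,r$.
- **(H3)** A double coset $YwY'$ of standard parabolic subgroups has a unique shortest element $w$. Each of its elements can be written as $xwy$ with $x\in Y$, $y\in Y'$ and lengths adding. Passing to the shortest element of the double coset preserves the Bruhat order.
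- **(H4)** The algebra $\mathcal H$ is split semisimple. Its Specht modules obey the same induction and restriction rules as those of $\mathbb Q[S_n]$.
- **(H5)** For $p\le r$, the multiplication map $\mathcal H_{p,n}\otimes_{\mathcal H_{p,r}}\mathcal H_{0,r}\to\mathcal H$ is injective. (Indeed, an element of $S_{p,n}$ that increases on $(p,r]$ also increases on $[r]$.)

### 2.2. The shuffles and the algebras $\mathcal T_c$

For $0\le c\le k\le n$, set
$$b_{c,k}:=\sum_{j=c+1}^kT_{k-1}T_{k-2}\cdots T_j ,$$
where the addend for $j=k$ is $1$. Let $\mathcal T_c\subseteq\mathcal H_{c,n}$ be the unital algebra generated by the $b_{c,k}$. We set $b_k:=b_{0,k}$ and $\mathcal T:=\mathcal T_0$. Thus $\mathcal T_c$ is a shifted copy of the algebra $\mathcal T$ for $n-c$ cards.

For $c<k$, define the invertible element
$$\delta_{c,k}:=T_{k-1}T_{k-2}\cdots T_{c+1}=b_{c,k}-b_{c+1,k}\in\mathcal T_c\mathcal T_{c+1}.$$
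The coset decomposition of $S_{c,r}$ and the braid relations give
$$\mathcal H_{c,r}=\bigoplus_{k\in(c,r]}\delta_{c,k}\mathcal H_{c+1,r}, \tag{1}$$
$$T_i\,\delta_{c,k}=\delta_{c,k}\,T_{i+1}\qquad\text{for }c<i<k-1. \tag{2}$$

### 2.3. Idempotents

For $c\le p$, let $\pi_{c,p}$ be the idempotent $\frac{1}{[1]_q\cdots[p-c]_q}\sum_{w\in S_{c,p}}T_w$. It satisfies $T_i\pi_{c,p}=\pi_{c,p}T_i=q\pi_{c,p}$ for $c<i<p$. For $c<p$, we have
$$[p-c]_q\,\pi_{c,p}=\pi_{c,p-1}\,b_{c,p}=\sum_{i=c+1}^pT_iT_{i+1}\cdots T_{p-1}\,\pi_{c,p-1}. \tag{3}$$
Hence $\pi_{c,p}\in\mathcal T_c$. For $p\ge c+2$, define
$$\varepsilon_{c,p}:=\pi_{c,p-1}-\pi_{c,p}\in\mathcal T_c .$$
Each $T_i$ with $c<i<p-1$ acts on $\varepsilon_{c,p}$ as $q$, from either side. Each $\pi_{c',p'}$ with $(c,p]\subseteq(c',p']$ annihilates $\varepsilon_{c,p}$, from either side. For every $r\ge c$,
$$1=\pi_{c,r}+\sum_{p=c+2}^{r}\varepsilon_{c,p} \tag{4}$$
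is a decomposition into orthogonal idempotents. The module $\mathcal H_{c,p}\varepsilon_{c,p}$ is the Specht module of shape $(p-c-1,1)$, being the complement of the trivial module in $\mathcal H_{c,p}\pi_{c,p-1}$.

### 2.4. Lacunar sets and levels

A set of integers is *lacunar* if no two of its elements are consecutive. Let $L_c$ be the set of all lacunar subsets of $\{c+2,\ldots,n\}$.

Let $P=\{p_1<\cdots<p_m\}\in L_c$, and set $p_0=c$. The *blocks* of $P$ are its *hooks* $(p_{j-1},p_j]$ for $j\in[m]$ and its *tail* $(p_m,n]$. Their sizes form the *shape* $(a_1,\ldots,a_m;h)$ of $P$, with all $a_j\ge2$ and $h\ge0$. We write $P^-:=P\setminus\{p_1\}$ when $P\neq\varnothing$. Define
$$e_{c,P}:=\varepsilon_{p_0,p_1}\varepsilon_{p_1,p_2}\cdots\varepsilon_{p_{m-1},p_m}\pi_{p_m,n},\qquad e_P:=e_{0,P}.$$
The factors commute. By (4) and induction, the $e_{c,P}$ with $P\in L_c$ are orthogonal idempotents with sum $1$.

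The *level* of $i\in[n]$ is $\operatorname{lev}_P(i):=|P\cap[i-1]|$. It is constant on each block. For two lacunar sets $P$ and $R$, define
$$U(P,R):=\{w\in S_n\ \mid\ \operatorname{lev}_R(i)\le\operatorname{lev}_P(w(i))\text{ for all }i\in[n]\}.$$
Set $p_j:=n$ for $j>|P|$, and define $r_j$ likewise for $R$. Then
$$w\in U(P,R)\iff[p_j]\subseteq w([r_j])\text{ for all }j\ge1. \tag{5}$$
Let $\mathcal U_c(P,R)$ be the span of the $T_w$ with $w\in U(P,R)\cap S_{c,n}$.

Finally, each $w\in S_n$ determines a set $G(w)=\{p_1<p_2<\cdots\}\in L_0$. Starting from $p_0=0$, we let $p_j$ be the smallest $p\ge p_{j-1}+2$ with $w(p-1)>w(p)$, for as long as such a $p$ exists. This greedy choice finds the largest possible number of disjoint descents in each prefix, so $\operatorname{lev}_w=\operatorname{lev}_{G(w)}$. Hence $w$ is admissible if and only if $w\in U(G(w^{-1}),G(w))$.

## 3. The first main theorem: a basis of $\mathcal T$

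### 3.1. The theorem

For $w\in S_n$, set
$$g_w:=e_{G(w^{-1})}\,T_w\,e_{G(w)}.$$

**Theorem 3.1.**

**(a)** *We have $\mathcal T=\bigoplus_{P,R\in L_0}e_P\,\mathcal U_0(P,R)\,e_R$.*

**(b)** *The family $(g_w)_{w\in S_n}$ is a basis of $\mathcal H$.*

**(c)** *The $g_w$ with $w$ admissible form a basis of $\mathcal T$.*

**Example.** In $S_3$, all permutations except $312$ and $321$ are admissible. In $S_4$, the admissible permutations are
$$1234,\ 1243,\ 1324,\ 1342,\ 2134,\ 2143,\ 2314,\ 2341,\ 2413.$$

### 3.2. Lemmas on a single hook

For $c+2\le p<n$, set $\mu_{c,p}:=\varepsilon_{c,p}T_p\,\pi_{c,p}$.

**Lemma 3.2.** *Let $c+2\le p\le n$, and write $\varepsilon=\varepsilon_{c,p}$.*

**(a)** *For $k\in(c,n]$, we have*
$$\varepsilon\, b_{c,k}=\begin{cases}[k-c]_q\,\varepsilon,&\text{if }k<p;\\ 0,&\text{if }k=p;\\ b_{p,k}\,\varepsilon+[p-c]_q\,\delta_{p,k}\,\mu_{c,p},&\text{if }k>p.\end{cases}$$

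**(b)** *If $p<n$, then $\mu_{c,p}\in\mathcal T_c$ and $\mu_{c,p}=\varepsilon_{c,p}\,\mu_{c,p}\,\varepsilon_{c,p+1}$.*

**(c)** *We have $\varepsilon\mathcal T_p\subseteq\mathcal T_c$.*

*Proof.* **(a)** If $k<p$, then every $T_i$ occurring in $b_{c,k}$ acts on $\varepsilon$ as $q$. If $k=p$, then (3) gives $\varepsilon b_{c,p}=\varepsilon\pi_{c,p-1}b_{c,p}=[p-c]_q\,\varepsilon\pi_{c,p}=0$.

If $k>p$, then $b_{c,k}=b_{p,k}+\delta_{p,k}T_p\,b_{c,p}$. Here $b_{p,k}$ and $\delta_{p,k}$ commute with $\varepsilon$. Since $T_p$ commutes with $\pi_{c,p-1}$, we have $\varepsilon T_pb_{c,p}=\varepsilon T_p\pi_{c,p-1}b_{c,p}=[p-c]_q\,\mu_{c,p}$.

**(b)** Part (a) with $k=p+1$ gives $[p-c]_q\,\mu_{c,p}=\varepsilon(b_{c,p+1}-1)\in\mathcal T_c$. Moreover, $\mu_{c,p}\pi_{c,p}=\mu_{c,p}$ and $\mu_{c,p}\pi_{c,p+1}=q\,\varepsilon\pi_{c,p+1}=0$.

**(c)** For $k>p$, parts (a) and (b) give $\varepsilon b_{p,k}=\varepsilon b_{c,k}\varepsilon\in\mathcal T_c$. The map $x\mapsto\varepsilon x$ is multiplicative on $\mathcal T_p$, so the claim follows. ∎

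For $c+2\le p\le r\le n$, set
$$\nu_{p,r}:=\varepsilon_{c,p}\,\mu_{c,p}\,\mu_{c,p+1}\cdots\mu_{c,r-1}\in\mathcal T_c .$$
The index $c$ will always be clear from the context. If also $c\le d\le r-2$, set
$$X(c,p;d,r):=\varepsilon_{c,p}\,\mathcal H_{c,r}\,\varepsilon_{d,r}.$$

**Lemma 3.3.** *We have $\nu_{p,r}\ne0$ and*
$$\varepsilon_{c,p}\mathcal H_{c,r}\pi_{c,r-1}=X(c,p;c,r)=\mathbf k\,\nu_{p,r},\qquad \varepsilon_{c,p}\mathcal H_{c,r}\pi_{c+1,r}=\mathbf k\,\nu_{p,r}\delta_{c,r}.$$

*Proof.* Write $\varepsilon=\varepsilon_{c,p}$. The vectors $v_i:=T_iT_{i+1}\cdots T_{r-1}\pi_{c,r-1}$ with $i\in(c,r]$ form a basis of $\mathcal H_{c,r}\pi_{c,r-1}$. Lemma 3.2 (b) and induction on $r$ give $\nu_{p,r}=\varepsilon v_p$.

For $i>p$, we have $\pi_{c,p}v_i=v_i$, and thus $\varepsilon v_i=0$. For $i<p$, we have $\varepsilon v_i=q^{p-1-i}\varepsilon v_{p-1}$. Since $\pi_{c,p-1}v_p=v_p$, the equality (3) yields
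$$[p-c]_q\,\pi_{c,p}v_p=v_{c+1}+\cdots+v_p. \tag{6}$$
Multiplying (6) by $\varepsilon$, we find $[p-c-1]_q\,\varepsilon v_{p-1}+\varepsilon v_p=0$. Hence every $\varepsilon v_i$ is a multiple of $\varepsilon v_p$. Also, (6) shows that $\varepsilon v_p=v_p-\pi_{c,p}v_p$ has a nonzero $v_{p-1}$-coordinate.

Thus $\varepsilon\mathcal H_{c,r}\pi_{c,r-1}=\mathbf k\nu_{p,r}\neq0$. This space contains $X(c,p;c,r)$, which in turn contains $\nu_{p,r}$. The last equality follows because $\delta_{c,r}$ is invertible and $\pi_{c,r-1}\delta_{c,r}=\delta_{c,r}\pi_{c+1,r}$ by (2). ∎

### 3.3. The spaces $\mathcal B_{c,d}$

For $0\le c\le d\le n$, define
$$\mathcal B_{c,d}:=\bigoplus_{P\in L_c,\ R\in L_d}e_{c,P}\;\mathcal U_c(P,R)\;e_{d,R}.$$
Theorem 3.1 (a) says that $\mathcal T=\mathcal B_{0,0}$. One can think of $\mathcal B_{c,d}$ as describing operations that also deal $d-c$ cards out of the deck, into the positions $(c,d]$.

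**Lemma 3.4.**

**(a)** *We have $\mathcal B_{c,d}\mathcal B_{d,d'}\subseteq\mathcal B_{c,d'}$ and $\mathcal B_{c,d}\mathcal H_{c,d}\subseteq\mathcal B_{c,d}$.*

**(b)** *We have*
$$\mathcal B_{c,d}=\mathcal H_{c,n}\pi_{d,n}\ \oplus\bigoplus_{p\le r}\mathcal B_{p,r}\,X(c,p;d,r),$$
*where $p\ge c+2$ and $r\ge d+2$. The addend for $(p,r)$ is $\varepsilon_{c,p}\mathcal B_{c,d}\,\varepsilon_{d,r}$.*

**(c)** *We have $1\in\mathcal B_{c,d}$.*

*Proof.* **(a)** By (5) and (H2), each set $U(P,R)$ is closed downwards in the Bruhat order. Clearly $U(P,R)\,U(R,R')\subseteq U(P,R')$. So (H1) gives
$$\mathcal U_c(P,R)\,\mathcal U_c(R,R')\subseteq\mathcal U_c(P,R').$$
For $R\in L_d$, both $e_{d,R}$ and $\mathcal H_{c,d}$ lie in $\mathcal U_c(R,R)$, and they commute. Together with the orthogonality of the $e_{d,R}$, this proves both claims.

**(b)** We have $U(P,\varnothing)=S_n$, so the addends with $R=\varnothing$ sum to $\mathcal H_{c,n}\pi_{d,n}$. The addends with $P=\varnothing\ne R$ vanish, since $\pi_{c,n}\mathcal H_{c,n}=\mathbf k\pi_{c,n}$ annihilates $e_{d,R}$.

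Now let $P$ and $R$ have smallest elements $p$ and $r$. If $p>r$, then $U(P,R)$ is empty by (5). If $p\le r$, we claim that
$$\mathcal U_c(P,R)=\mathcal U_p(P^-,R^-)\,\mathcal H_{c,r}. \tag{7}$$
Indeed, $U(P,R)\cap S_{c,n}$ is a union of cosets $uS_{c,r}$. The shortest element $u$ of such a coset increases on $[r]$ and satisfies $[p]\subseteq u([r])$. Hence it fixes $[p]$ pointwise. For $u\in S_{p,n}$, the condition $j=1$ in (5) holds automatically, and the other conditions say that $u\in U(P^-,R^-)$. This proves (7).

Multiply (7) by $e_{c,P}=\varepsilon_{c,p}e_{p,P^-}$ on the left and by $e_{d,R}=\varepsilon_{d,r}e_{r,R^-}$ on the right. Since $\varepsilon_{c,p}$ commutes with $\mathcal H_{p,n}$ and $e_{r,R^-}$ commutes with $\mathcal H_{c,r}$, we obtain
$$e_{p,P^-}\,\mathcal U_p(P^-,R^-)\,e_{r,R^-}\cdot X(c,p;d,r).$$
Summing over $P^-\in L_p$ and $R^-\in L_r$ completes the proof.

**(c)** We use descending induction on $c$. By (4), we have $1=\pi_{d,n}+\sum_{p,r}\varepsilon_{c,p}\varepsilon_{d,r}$. The terms with $p>r$ vanish, since $\pi_{c,p-1}\varepsilon_{d,r}=0$. The terms with $p\le r$ lie in $X(c,p;d,r)$. By the induction hypothesis $1\in\mathcal B_{p,r}$ and by part (b), they lie in $\mathcal B_{c,d}$. So does $\pi_{d,n}$. ∎

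### 3.4. The generation theorem

The following is the heart of the paper.

**Theorem 3.5.** *For all $0\le c\le d\le n$, we have $\mathcal B_{c,d}=\mathcal T_c\mathcal T_{c+1}\cdots\mathcal T_d$.*

*Proof.* Write $\mathcal P_{c,d}:=\mathcal T_c\mathcal T_{c+1}\cdots\mathcal T_d$, so that $\mathcal P_{c,d}\mathcal P_{d,d'}=\mathcal P_{c,d'}$. We use descending induction on $c$. Thus we assume that $\mathcal B_{c',d'}=\mathcal P_{c',d'}$ whenever $c'>c$.

*Step 1: We have $\mathcal P_{c,d}\subseteq\mathcal B_{c,d}$.*

By Lemma 3.4, the space $\mathcal B_{c,c}$ is a unital algebra. For $c+2\le p<k$, the induction hypothesis gives $b_{p,k}\in\mathcal B_{p,p}$ and $\delta_{p,k}\in\mathcal B_{p,p+1}$. Hence Lemma 3.2 and Lemma 3.4 (b) show that $\varepsilon_{c,p}b_{c,k}\in\mathcal B_{c,c}$ for all $p$ and $k$. Also $\pi_{c,n}b_{c,k}\in\mathbf k\pi_{c,n}\subseteq\mathcal B_{c,c}$. By (4), we get $b_{c,k}\in\mathcal B_{c,c}$.

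Thus $\mathcal T_c\subseteq\mathcal B_{c,c}$. For $d>c$, it follows that
$$\mathcal P_{c,d}\subseteq\mathcal B_{c,c}\cdot1\cdot\mathcal B_{c+1,d}\subseteq\mathcal B_{c,c}\mathcal B_{c,c+1}\mathcal B_{c+1,d}\subseteq\mathcal B_{c,d}.$$

*Step 2: Good elements.*

For the converse, we use Lemma 3.4 (b). By repeated use of (1), the space $\mathcal H_{c,n}\pi_{d,n}$ is spanned by the products $\delta_{c,k_c}\delta_{c+1,k_{c+1}}\cdots\delta_{d-1,k_{d-1}}\pi_{d,n}$. These lie in $\mathcal P_{c,d}$.

For $c'\ge c$, call an element $x\in X(c',p;d,r)$ *good* if $\mathcal P_{p,r}\,x\subseteq\mathcal P_{c',d}$. The good elements form a subspace. Since $\mathcal B_{p,r}=\mathcal P_{p,r}$, it remains to show that every element of $X(c,p;d,r)$ is good. We have four rules.

- **(G1)** *If $c'>c$, then every element of $X(c',p;d,r)$ is good.* This follows from Lemma 3.4 (b) and the induction hypothesis.

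- **(G2)** *If $x\in X(c,p;d,r)$ and $x'\in X(d,r;d',r')$ are good, then so is $xx'$.* Indeed, $x$ commutes with $\mathcal P_{r,r'}$, so that
$$\mathcal P_{p,r'}xx'=\mathcal P_{p,r}\,x\cdot\mathcal P_{r,r'}\,x'\subseteq\mathcal P_{c,d}\mathcal P_{d,d'}.$$

- **(G3)** *If $x\in X(c,p;d,r)$ is good and $y\in\mathcal H_{p,r}$, then $yx$ is good.* Indeed, $\mathcal P_{p,r}=\mathcal B_{p,r}$ is stable under right multiplication by $y$, by Lemma 3.4 (a).

- **(G4)** *If $r\le p+1$, then every $x\in X(c,p;d,r)\cap\mathcal P_{c,d}$ is good.* Indeed, $\mathcal P_{p,r}=\mathcal T_p\mathcal T_r$ in this case. Hence Lemma 3.2 (c) gives
$$\mathcal P_{p,r}\,x=(\varepsilon_{c,p}\mathcal T_p)\,x\,(\varepsilon_{d,r}\mathcal T_r)\subseteq\mathcal T_c\mathcal P_{c,d}\mathcal T_d.$$

By (G4), the elements $\varepsilon_{c,p}$ and $\mu_{c,p}$ are good. By (G2), so is each $\nu_{p,r}$. In view of Lemma 3.3, this settles the case $d=c$.

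*Step 3: The case $d>c$.*

By (1), it suffices to show that
$$x=\varepsilon_{c,p}\,\delta_{c,k}\;y\;\varepsilon_{d,r}$$
is good whenever $k\in(c,r]$ and $y\in\mathcal H_{c+1,r}$.

First assume that $k>p$. Then $\delta_{c,k}=\delta_{p,k}\delta_{c,p+1}$. Moreover, $\varepsilon_{c,p}\delta_{c,p+1}=\delta_{c,p+1}\varepsilon_{c+1,p+1}$ by (2). Therefore
$$x=\delta_{p,k}\cdot(\varepsilon_{c,p}\,\delta_{c,p+1}\,\varepsilon_{c+1,p+1})\cdot(\varepsilon_{c+1,p+1}\,y\,\varepsilon_{d,r}).$$
The second factor is good by (G4), and the third by (G1). The first lies in $\mathcal H_{p,r}$. So $x$ is good by (G2) and (G3).

Now assume that $k\le p$. We have $\pi_{c+1,r}\,y\,\varepsilon_{d,r}=0$. Hence (4) gives
$$x=\sum_{m=c+3}^{r}x_m\cdot(\varepsilon_{c+1,m}\,y\,\varepsilon_{d,r}),\qquad\text{where }x_m:=\varepsilon_{c,p}\,\delta_{c,k}\,\varepsilon_{c+1,m}.$$
By (G1) and (G2), it is enough to show that each $x_m$ is zero or good.

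- Let $m<p$. If $k<p$, then $\varepsilon_{c,p}\delta_{c,k}$ is a multiple of $\varepsilon_{c,p}$. If $k=p$, then $\varepsilon_{c,p}\delta_{c,k}=\varepsilon_{c,p}\delta_{c,k}\pi_{c+1,p}$ by (2). In both cases, $\varepsilon_{c,p}\delta_{c,k}$ is fixed by right multiplication by $\pi_{c+1,p-1}$. So $x_m=0$.

- Let $m=p$. Then $x_m$ is good by (G4).

- Let $m>p$. Then $\varepsilon_{c,p}\delta_{c,k}\pi_{c+1,m-1}$ lies in $\varepsilon_{c,p}\mathcal H_{c,m-1}\pi_{c+1,m-1}$. By Lemma 3.3, this space is spanned by $\nu_{p,m-1}\delta_{c,m-1}$. Therefore
$$x_m\in\mathbf k\;\nu_{p,m-1}\cdot(\varepsilon_{c,m-1}\,\delta_{c,m-1}\,\varepsilon_{c+1,m}). \tag{8}$$
The first factor is good by Step 2, and the second by (G4). So $x_m$ is good by (G2).

This completes the induction. ∎

### 3.5. Proof of Theorem 3.1

For $P\in L_0$, let $S_P$ be the group of all permutations that preserve each block of $P$. Let $Y_P\subseteq S_P$ be the subgroup generated by the $s_i$ with $i,i+1\notin P$. Then $T_xe_P=e_PT_x=q^{\ell(x)}e_P$ for all $x\in Y_P$.

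**Lemma 3.6.** *Let $P,R\in L_0$, and let $C$ be an $(S_P,S_R)$-double coset. For each $u\in C$, the element $e_PT_ue_R$ is a linear combination of the $g_w$ with $w\in C$ satisfying $G(w^{-1})=P$ and $G(w)=R$.*

*Proof.* Call $w$ *reduced* if it is the shortest element of $Y_PwY_R$. By (H3), it suffices to treat $e_PT_we_R$ for reduced $w\in C$. We use descending induction on $\ell(w)$.

If $G(w^{-1})=P$ and $G(w)=R$, there is nothing to prove. The anti-automorphism $T_w\mapsto T_{w^{-1}}$ fixes $e_P$ and $e_R$, so we may assume by symmetry that $G(w)\neq R$.

Being reduced, $w$ increases on the tail of $R$, and on each hook of $R$ with its last position removed. Since $G(w)\ne R$, it must increase on some whole hook $(c,r]$ of $R$. For $i\in(c,r]$, set $w_i:=ws_is_{i+1}\cdots s_{r-1}\in C$. Then $\ell(w_i)=\ell(w)+r-i$ and $w_i\ge w$ and $w_i(r)=w(i)$. From $\pi_{c,r}e_R=0$ and (3), we obtain
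$$\sum_{i\in(c,r]}e_PT_{w_i}e_R=0. \tag{9}$$

We claim that $w_i\in Y_PwY_R$ if and only if $w(i)$ and $w(r)$ lie in the same $Y_P$-orbit. This condition is necessary, because $Y_R$ fixes $r$. It is sufficient, because the orbits are intervals and $w_iw^{-1}$ moves only the values $w(i)<\cdots<w(r)$.

Hence these $i$ form a nonempty interval $(c',r]$. By (H3), they contribute $[r-c']_q\,e_PT_we_R$ to (9), and $[r-c']_q\ne0$. For every other $i$, the shortest element of $Y_Pw_iY_R$ is $\ge w$ by (H3), and differs from $w$. So the induction hypothesis applies to the remaining addends of (9). ∎

*Proof of Theorem 3.1.* Part (a) is the case $c=d=0$ of Theorem 3.5. By Lemma 3.6, the $n!$ elements $g_w$ span $\mathcal H=\bigoplus_{P,R}e_P\mathcal He_R$. This proves (b).

Each set $U(P,R)$ is a union of $(S_P,S_R)$-double cosets. So Lemma 3.6 shows that $e_P\mathcal U_0(P,R)e_R$ is spanned by the $g_w$ with $w\in U(P,R)$ and $G(w^{-1})=P$ and $G(w)=R$. Now (c) follows from (a) and (b). ∎

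### 3.6. In terms of the free algebra

*Proof of Theorem 1.2.* Here $q=1$. Set $K_{j,v}:=\mathbf k[S_n]\cap\mathcal I^jx_v\mathcal F$. This space is spanned by the elements
$$y=w(1-s_{i_1})\cdots(1-s_{i_j}),$$
where the pairs $\{i_k,i_k+1\}$ are disjoint subsets of $[w^{-1}(v)-1]$. We claim that
$$K_{j,v}=\bigoplus_{R\in L_0}\operatorname{span}\{we_R\ \mid\ \operatorname{lev}_R(w^{-1}(v))\ge j\}. \tag{10}$$

Viewed in $\mathcal F$, the element $we_R$ is a product with one factor for each block of $R$. The factor for a hook has coefficient sum $0$, and thus lies in $\mathcal I$. This proves "$\supseteq$".

Conversely, $(1-s_i)e_R=0$ unless $\{i,i+1\}$ meets $R$. So $ye_R\ne0$ forces $\operatorname{lev}_R(w^{-1}(v))\ge j$. All permutations occurring in $y$ have the value $v$ in the same position. Since $y=\sum_Rye_R$, this proves "$\subseteq$".

Let $f=e_Pue_R$ with $u\in U(P,R)$, so that $f^*=e_Ru^{-1}e_P$. Right multiplication by $u^{-1}$ moves the letter in position $i$ to position $u(i)$, and $\operatorname{lev}_P(u(i))\ge\operatorname{lev}_R(i)$. The permutations occurring in $e_R$ preserve $R$-levels. Hence $f^*$ preserves (10). By Theorem 3.1 (a), the same holds for all $f\in\mathcal T$.

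Conversely, assume that $f^*$ preserves all $K_{j,v}$. Fix $P,R\in L_0$ and $v\in[n]$, and let $j=\operatorname{lev}_R(v)$. Then $e_R\in K_{j,v}$, so $e_Rf^*e_P$ lies in the addend of (10) indexed by $P$. Thus each permutation $u$ occurring in $e_Pfe_R$ satisfies $\operatorname{lev}_P(u(v))\ge\operatorname{lev}_R(v)$. As $v$ was arbitrary, we get $e_Pfe_R\in e_P\mathcal U_0(P,R)e_R\subseteq\mathcal T$. ∎

## 4. The second main theorem: the quiver and the radical

### 4.1. The theorem

A *reduction* of a shape $(a_1,\ldots,a_m;h)$ is a shape obtained in one of two ways:

- by decreasing one of the numbers $a_1,\ldots,a_m,h$ by $1$, provided that the result is still a shape;
- if $h=0$ and $m\ge1$, by passing to $(a_1,\ldots,a_{m-1};a_m-1)$.

Let $P\in L_0$ have shape $(a_1,\ldots,a_m;h)$. We write $P\to R$ if the shape of $R\in L_0$ is obtained by choosing some $i\in[m]$, increasing $a_i$ by $1$, and replacing $(a_{i+1},\ldots,a_m;h)$ by one of its reductions.

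Let $\mathcal J_c$ be the Jacobson radical of $\mathcal T_c$, and set $\mathcal J:=\mathcal J_0$.

**Theorem 4.1.**

**(a)** *We have $e_P\mathcal Te_P=\mathbf ke_P$ and $\mathcal J=\bigoplus_{P\ne R}e_P\mathcal Te_R$. The simple $\mathcal T$-modules are one-dimensional and indexed by $L_0$. On the one indexed by $P$, the element $b_k$ acts as $[k-p]_q$, where $p$ is the largest element of $P\cup\{0\}$ that is $\le k$.*

**(b)** *The Cartan invariant $\dim e_P\mathcal Te_R$ is the number of admissible $w$ with $G(w^{-1})=P$ and $G(w)=R$.*

**(c)** *The space $e_P(\mathcal J/\mathcal J^2)e_R$ has dimension $1$ if $P\to R$, and is zero otherwise.*

**(d)** *Let $n\ge3$ and $M=\lfloor(n-2)^2/4\rfloor+2$. Then $\mathcal J^M=0$. If $q=1$ and $\operatorname{char}\mathbf k=0$, then $\mathcal J^{M-1}\ne0$.*

**Example.** For $n=4$, the vertex $(\,;4)$ is isolated, and the arrows are
$$(2;2)\to(3;1)\to(4;0)\qquad\text{and}\qquad(2,2;0)\to(3;1).$$
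The path from $(2,2;0)$ to $(4;0)$ is zero in $\mathcal T$. The other nine paths form a basis.

*Proof of Theorem 4.1 (a) and (b).* Theorem 3.5, Lemma 3.4 (b) and Lemma 3.3 yield
$$\mathcal T_c=\mathbf k\pi_{c,n}\oplus\bigoplus_{p\le r}\mathcal B_{p,r}\,\nu_{p,r}.$$
So $\mathcal T_c$ is block-triangular with respect to the idempotents (4). Its diagonal blocks are $\mathbf k\pi_{c,n}$ and $\mathcal T_p\varepsilon_{c,p}\cong\mathcal T_p$. Hence
$$\mathcal J_c=\bigoplus_p\mathcal J_p\,\varepsilon_{c,p}\ \oplus\ \bigoplus_{p<r}\mathcal B_{p,r}\,\nu_{p,r}. \tag{11}$$
Part (a) follows by descending induction on $c$, with the eigenvalues read off from Lemma 3.2 (a). Part (b) follows from Theorem 3.1 (c). ∎

In particular, the simple module indexed by $P$ occurs $\dim e_PV$ times as a composition factor of an $\mathcal H$-module $V$. The module $\mathcal He_P$ is induced from the Specht modules of shapes $(a_1-1,1),\ldots,(a_m-1,1),(h)$. So by (H4), this multiplicity is a Littlewood–Richardson coefficient when $V$ is a Specht module. This is the Hecke analogue of the eigenvalue formula in [Gr25, Theorem 1.1].

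### 4.2. A lemma on dealing one card

For $c<n$, set
$$\mathcal M_c:=\mathcal B_{c,c+1}=\mathcal T_c\mathcal T_{c+1},\qquad\mathcal N_c:=\mathcal J_c\mathcal M_c+\mathcal M_c\mathcal J_{c+1}.$$

**Lemma 4.2.** *Let $P\in L_c$ and $R\in L_{c+1}$. The space $E:=e_{c,P}(\mathcal M_c/\mathcal N_c)e_{c+1,R}$ has dimension $1$ if the shape of $R$ is a reduction of the shape of $P$, and is zero otherwise.*

*Proof.* Since $\mathcal M_c=\mathcal T_c\mathcal T_{c+1}$, Theorem 4.1 (a) shows that $E$ is spanned by the class of $e_{c,P}e_{c+1,R}$. Thus $\dim E\le1$. We decide when $E\ne0$ by descending induction on $c$.

Let $R=\varnothing$. Then $\mathcal J_{c+1}\pi_{c+1,n}=0$ and $\mathcal M_c\pi_{c+1,n}=\mathcal H_{c,n}\pi_{c+1,n}$. By Lemma 3.3, we have $\varepsilon_{c,p}\mathcal H_{c,n}\pi_{c+1,n}=\mathbf k\nu_{p,n}\delta_{c,n}$. For $p<n$, this lies in $\mathcal J_c\mathcal M_c$. So $E=0$ unless $P=\varnothing$ or $P=\{n\}$. In these two cases, $e_{c,P}\mathcal J_c=0$ and $e_{c,P}\mathcal M_c\pi_{c+1,n}\ne0$, so $E\ne0$. This agrees with the claim. If $P=\varnothing\ne R$, then $E=0$ by Lemma 3.4 (b).

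Now let $P$ and $R$ have smallest elements $p$ and $r$, and set $a=p-c$. If $r<p$, then $E=0$ by Lemma 3.4 (b). If $r\ge p+2$, then (8) with $k=c+1$ shows that $\varepsilon_{c,p}\varepsilon_{c+1,r}\in\mathcal J_c\mathcal M_c$, so again $E=0$.

Two cases remain. In both, we write $X=X(c,p;c+1,r)$, compute with Lemma 3.4 (b) and (11), and use (H5) to identify products with tensor products over $\mathbf k$.

*Case $r=p$.* Here $a\ge3$, and $\dim X=1$ by the branching rule. We have
$$\varepsilon_{c,p}\mathcal M_c\varepsilon_{c+1,p}=\mathcal T_p\otimes X,\qquad\varepsilon_{c,p}\mathcal N_c\varepsilon_{c+1,p}=\mathcal J_p\otimes X.$$
So $E\ne0$ if and only if $P^-=R^-$.

*Case $r=p+1$.* By the branching rule, $\dim X$ is the number of addable cells of the partition $(a-1,1)$. This is $3$ if $a\ge3$, and $2$ if $a=2$. We have
$$\varepsilon_{c,p}\mathcal M_c\varepsilon_{c+1,p+1}=\mathcal M_p\otimes X,\qquad\varepsilon_{c,p}\mathcal N_c\varepsilon_{c+1,p+1}=\mathcal N_p\otimes X+\mathcal M_p\otimes X',$$
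where
$$X'=\mu_{c,p}\,X(c,p+1;c+1,p+1)+X(c,p;c+1,p)\,\mu_{c+1,p}.$$
The second addend of $X'$ is absent if $a=2$, and each addend has dimension at most $1$. Hence $X'\ne X$. The quotient of the two spaces is $(\mathcal M_p/\mathcal N_p)\otimes(X/X')$. By induction, $E\ne0$ if and only if the shape of $R^-$ is a reduction of that of $P^-$.

These two cases describe exactly the reductions with at least one hook. ∎

### 4.3. The proofs

*Proof of Theorem 4.1 (c).* We compute $\varepsilon_{c,p}(\mathcal J_c/\mathcal J_c^2)\varepsilon_{c,r}$ from (11).

- For $r=p$, it is $\mathcal J_p/\mathcal J_p^2$.
- For $r=p+1$, it is $\mathcal M_p\mu_{c,p}/\mathcal N_p\mu_{c,p}$, which is isomorphic to $\mathcal M_p/\mathcal N_p$ by (H5).
- For $r\ge p+2$, it is zero, because Theorem 3.5 gives $\mathcal B_{p,r}\nu_{p,r}=(\mathcal B_{p,p+1}\mu_{c,p})(\mathcal B_{p+1,r}\nu_{p+1,r})$.

By Lemma 4.2, the second case gives the arrows with $i=1$. By descending induction on $c$, the first case gives those with $i>1$. ∎

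*Proof of Theorem 4.1 (d).* Define the *height* of $P\in L_0$ to be $\operatorname{ht}P:=\sum_{p\in P}(n-p)$. Every arrow lowers the height, and joins two nonempty sets.

Consider a path of positive length from $P$ to $R$ that is nonzero in $\mathcal T$, and let $m=|P|$. Then
$$\operatorname{ht}P\le\sum_{j=1}^m(n-2j)=m(n-m-1).$$
By part (b), there is a permutation $w$ with $G(w^{-1})=P$ and $G(w)=R$. Thus there are $m$ disjoint pairs of values $\{v,v+1\}$ such that $v+1$ precedes $v$ in $w$. The increasing sequence $w(1)<\cdots<w(r_1-1)$ misses at least one value from each pair. Hence $r_1-1\le n-m$, so that $\operatorname{ht}R\ge m-1$. The length of the path is therefore at most
$$m(n-m-1)-(m-1)=m(n-2-m)+1\le M-1 .$$
This proves $\mathcal J^M=0$.

Now let $q=1$ and $\operatorname{char}\mathbf k=0$. Let $S_n$ act from the right on $V^{\otimes n}$, where $V=\mathbf k^2$. As $\operatorname{SL}(V)$-modules, $V^{\otimes a}\varepsilon_{0,a}\cong\operatorname{Sym}^{a-2}V$ and $V^{\otimes h}\pi_{0,h}\cong\operatorname{Sym}^hV$. So if $P$ has shape $(a_1,\ldots,a_m;h)$, we can identify $V^{\otimes n}e_P$ with the space of polynomials of multidegree $(a_1-2,\ldots,a_m-2,h)$ in the vector variables $u_1,\ldots,u_{m+1}$, each having two coordinates. Consider two kinds of *moves* $V^{\otimes n}e_P\to V^{\otimes n}e_R$:

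1. the polarization operator $\sum_{i=1}^2u_{j,i}\,\partial/\partial u_{j+1,i}$, when the degree in $u_{j+1}$ is positive;
2. multiplication by $\det(u_{m-1},u_m)$, when $h=0$ and $m\ge2$. After this move, $u_m$ is the variable of the tail.

Each move first splits off a factor $V$ at the left end of one block, and then multiplies it into the preceding hook. Both steps are $\operatorname{SL}(V)$-equivariant. By Schur–Weyl duality, the move is therefore induced by an element of $e_P\,\mathbf k[S_P]\,\mathbf k[S_R]\,e_R$. Since $\operatorname{id}\in U(P,R)$ and $P\ne R$, this element lies in $\mathcal J$.

If a polynomial does not involve $u_j$ and has degree $k$ in $u_{j+1}$, then $k$ polarizations rename $u_{j+1}$ as $u_j$, up to the factor $k!$.

Take $m=\lfloor(n-1)/2\rfloor$, and start with a nonzero polynomial for the shape $(2,\ldots,2;n-2m)$. With $m(n-2m)$ moves, rename $u_{m+1}$ as $u_1$. Then perform one round for each $j=m,m-1,\ldots,2$. At the start of round $j$, there are $j$ hooks, and the polynomial involves only $u_1$ and the tail variable $u_{j+1}$, the latter in degree $m-j$. The round consists of

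- $m-j$ moves that rename $u_{j+1}$ as $u_j$;
- one move that multiplies by $\det(u_{j-1},u_j)$;
- $j-2$ moves that turn this factor into $\det(u_1,u_j)$.

The polynomial stays nonzero throughout. The total number of moves is
$$m(n-2m)+(m-1)^2=m(n-2-m)+1=M-1 .$$
Hence $\mathcal J^{M-1}\ne0$. ∎

Theorem 1.3 follows. Indeed, arrows lower the height, so the quiver has no cycles. All commutators lie in $\mathcal J$, and each $x\in e_P\mathcal Te_R$ with $P\ne R$ is the commutator $e_Px-xe_P$.

## 5. The dimension

Let $\Lambda$ be the ring of symmetric functions. Let $h_1\in\Lambda$ be the sum of the variables, and let $z_a$ be the Schur function $s_{(a-1,1)}$ for $a\ge2$. We write $z_a^\perp$ for the adjoint of multiplication by $z_a$.

**Proposition 5.1.** *Define $\Phi_0,\Phi_1,\ldots\in\Lambda$ recursively by*
$$\Phi_n=(1+h_1)^n+\sum_{a=2}^n\ \sum_{b\ge2}z_b^\perp\left(z_a\Phi_{n-a}\right).$$
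*Then $D_n$ is the constant term of $\Phi_n$.*

*Proof.* Take $\mathbf k=\mathbb Q$ and $q=1$. Each $\mathcal B_{0,d}$ is a right $S_d$-module by Lemma 3.4 (a). We show by induction that $\Phi_n$ is the sum of the Frobenius characteristics of these modules for $0\le d\le n$. The case $d=0$ then gives the claim.

Use Lemma 3.4 (b). The addend $\mathbf k[S_n]\pi_{d,n}$ is free of rank $\binom nd$ over $\mathbf k[S_d]$. Summed over $d$, these addends contribute $(1+h_1)^n$.

By (H5), the right $S_r$-module $\mathcal B_{p,r}\,\varepsilon_{0,p}\mathcal H_{0,r}$ is induced from the $(S_p\times S_{r-p})$-module $\varepsilon_{0,p}\mathcal H_{0,p}\otimes\mathcal B_{p,r}$. So its characteristic is $z_p$ times the component of degree $r-p$ of $\Phi_{n-p}$. Multiplying this module by $\varepsilon_{d,r}$ and viewing the result as an $S_d$-module applies $z_{r-d}^\perp$. Summing over $p,r,d$ gives the recursion. ∎

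The numbers $D_1,\ldots,D_9$ are
$$1,\ 2,\ 4,\ 9,\ 23,\ 66,\ 212,\ 761,\ 3037 .$$
The first eight agree with the computation in [Gr23].

**Proposition 5.2.** *There is a constant $\gamma<1$ such that $n!/7^n\le D_n\le\gamma^n\,n!$ for all sufficiently large $n$.*

*Proof.* For the upper bound, let $w\in S_n$ be uniformly random, and set $k=\lfloor n/4\rfloor$ and $j=\lfloor n/16\rfloor$. The $k$ events $w(2i-1)>w(2i)$ with $i\in[k]$ are independent, each with probability $1/2$. So at least $j$ of them occur, except with exponentially small probability.

If they do, then $\operatorname{lev}_w(i)\ge j$ for all $i>2k$. On the other hand, $\operatorname{lev}_{w^{-1}}(v)<j$ for all $v\le2j$. Admissibility then forces all of $1,\ldots,2j$ into the first $2k$ positions, an event of probability at most $2^{-2j}$.

For the lower bound, let $n=3m$ with $m\ge2$. Take $m$ boxes with three labelled slots each, and fill them as follows.

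- Put $2$ into box $1$, and $1$ into box $2$.
- For $j=2,\ldots,m$, put $2j$ and $2j-1$ into two different boxes among the first $j$, with $2j$ in the earlier box. These $j$ boxes have $j+2$ free slots, so there are at least $(j+2)(j-1)/2\ge j^2/2$ choices.
- Place the remaining $m$ values arbitrarily.

Sort each box increasingly, and concatenate the boxes to get a permutation $w$.

The permutation $w^{-1}$ has descents at $1,3,\ldots,2m-1$. Thus $\operatorname{lev}_{w^{-1}}(v)\ge\min\{\lceil v/2\rceil-1,\,m\}$. The positions in box $j$ have $\operatorname{lev}_w\le j-1$, and position $4$, which holds the value $1$, has level $0$. So $w$ is admissible.

Each $w$ arises at most $6^m$ times. Hence $D_{3m}\ge(m!)^3/12^m\ge(3m)!/324^m$. The sequence $D_n$ is weakly increasing, since $b_1,\ldots,b_{n-1}$ generate the algebra $\mathcal T$ for $n-1$ cards. As $324<7^3$, the claim follows. ∎

## 6. Final remarks

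Our proofs divide by $q$ and by the numbers $[m]_q$. Two consequences nevertheless hold without any assumption, because the structure constants of $\mathcal H$ and the coefficients of the $b_k$ lie in $\mathbb Z[q]\subseteq\mathbb Q(q)$.

- Over any commutative ring and for any $q$, every product of $\lfloor(n-2)^2/4\rfloor+2$ commutators of elements of $\mathcal T$ vanishes (for $n\ge3$).
- Over any field and for any $q$, we have $\dim\mathcal T\le D_n$, since the rank of a matrix cannot grow under specialization.

We have not been able to decide whether equality always holds in the latter bound when $q\neq0$.

**Question 6.1.** Is $\dim\mathbb F_p[t_1,\ldots,t_n]=D_n$ also for the primes $p\le n$?

Proposition 5.2 leaves the exponential rate open. A large-deviation heuristic, which we have not made rigorous, suggests the following value.

**Question 6.2.** Let $\zeta(u)=1+(u-1)e^u$. Does $(n!/D_n)^{1/n}$ converge to the area, about $2.28$, of the region
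$$\{(u,v)\ \mid\ 0\le u\le1,\ \ v\ge0,\ \ \zeta(u)\zeta(v)\le1\}\,?$$

## References

**[BB05]** A. Björner, F. Brenti, *Combinatorics of Coxeter Groups*, Graduate Texts in Mathematics 231, Springer, 2005.

**[Ge91]** I. M. Gessel, *A coloring problem*, Amer. Math. Monthly 98 (1991), 530–533.

**[GL24a]** D. Grinberg, N. Lafrenière, *The one-sided cycle shuffles in the symmetric group algebra*, Algebraic Combinatorics 7 (2024), 275–326. arXiv:2212.06274.

**[GL24b]** D. Grinberg, N. Lafrenière, *The somewhere-to-below shuffles in the symmetric group and Hecke algebras*, Sém. Lothar. Combin. 91B (2024), Article 16.

**[GP00]** M. Geck, G. Pfeiffer, *Characters of Finite Coxeter Groups and Iwahori–Hecke Algebras*, Oxford University Press, 2000.

**[GR89]** A. M. Garsia, C. Reutenauer, *A decomposition of Solomon's descent algebra*, Adv. Math. 77 (1989), 189–262.

**[Gre90]** J. A. Green, *On certain subalgebras of the Schur algebra*, J. Algebra 131 (1990), 265–280.

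**[Gr23]** D. Grinberg, *Commutator nilpotency for somewhere-to-below shuffles*, arXiv:2309.05340.

**[Gr25]** D. Grinberg, *The representation theory of somewhere-to-below shuffles*, arXiv:2508.00752.
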